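\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\Zs}{\mathcal{Z}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Perturbation Theory and Fractional Powers of the Coupling for Coarse-grained Histories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the weak-coupling behaviour of the decoherence functional of the quartic anharmonic oscillator for two kinds of coarse-graining. First, we take arbitrary phase space cells in the Q representation, or in any ordering strictly between it and the Wigner representation. We obtain the expansion in the coupling $\lambda$ to all orders, with a factorial bound on the remainder, and recover the exact functional at every $\lambda>0$ by a double Borel sum. Second, we show that for projections onto ranges of position the expansion in general fails already at first order. For any number of times, no two of which differ by a multiple of the half period, the correction is a multiple of $\sqrt\lambda$ up to an error $O(\lambda^{1-\ep})$, and we compute its coefficient from classical orbits. For arbitrary times the correction is $O(\lambda^{1/4-\ep})$, and the exponent $1/4$ is attained.
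\end{abstract}

\section{Introduction}

In the consistent histories approach \cite{HIS,Har93}, a closed quantum system is described by sequences of propositions at successive times. Both the probabilities of these sequences and the interference between them are read off from the decoherence functional. For histories $\alpha=(\alpha_1,\ldots,\alpha_n)$ and $\alpha'$ at times $t_1<\dots<t_n$, it is
\be\label{df}
d(\alpha,\alpha')=\mathrm{Tr}[C_\alpha^\dagger\rho_0C_{\alpha'}],\qquad C_\alpha=\alpha_1(t_1)\cdots\alpha_n(t_n).
\ee
This can rarely be evaluated for an interacting system. We address two questions about the quartic anharmonic oscillator (AHO): i) for which coarse-grainings does perturbation theory about the simple harmonic oscillator (SHO) give the right answer, and ii) what replaces it when it fails?

Anastopoulos \cite{Ana} related Eq.~(\ref{df}) to the closed-time-path (CTP) generating functional and to a quasi-distribution on phase space paths. Burch \cite{Bur07} compared the Q, P and Wigner forms of this distribution, expanded it formally to second order in the coupling of the AHO, and proposed integrating the result over coarse-grained sets. No error estimate was given. Rigorous results are known for quantities that contain no projections. These include Borel summability for the energy levels \cite{GGS} and, closest to our first question, for matrix elements of the evolution operator, due to Albeverio and Mazzucchi \cite{AM}. For position projections, Mawby and Halliwell \cite{MH} found exact two-time correlators of the SHO, and eigenfunction sums for other potentials.

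Several known facts suggest that sharp projections need care. A discontinuity radiates high momenta \cite{Mos}, and sharp monitoring distorts path integral amplitudes \cite{HY}. Fast returning orbits make the propagator of the AHO nowhere smooth \cite{Yaj}. Slowly decaying energy tails degrade the convergence of product formulae \cite{BFHJY}. Aharonov and Reznik \cite{AR} observed that a perturbative scheme for measurements on nonlinear systems breaks down at high precision. To our knowledge, however, the weak-coupling asymptotics of Eq.~(\ref{df}) for sharp projections have not been found.

In the present work we find them. Our main result is Eq.~(\ref{main}), which gives a term in the square root of the coupling. Such a term dominates every order of perturbation theory. We also prove that perturbation theory is valid to all orders for coarse-grainings based on coherent states.

Section \ref{back} fixes notation. Section \ref{phase} treats phase space cells and the CTP generating functional, and Section \ref{conf} treats position projections. Section \ref{concl} contains our conclusions, and four technical estimates are proved in the Appendix.

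\section{Background}\label{back}

\subsection{Coarse-grainings and Phase Space Representations}

Let $D(\zeta)=\exp(\zeta a^\dagger-\bar\zeta a)$, $|z\ra=D(z)|0\ra$ and $N=a^\dagger a$. A phase space function $F$ defines the operator \cite{CG}
\be
F_s=\int\frac{d^2z}{\pi}F(z)\Delta_s(z),\qquad
\Delta_s(z)=\int\frac{d^2\zeta}{\pi}\,e^{z\bar\zeta-\bar z\zeta-s|\zeta|^2/2}D(\zeta).
\ee
As in \cite{Bur07}, $s=1$ gives the Q representation and $s=0$ the Wigner representation. Integrating the discrete-time quasi-distribution over one cell at each time gives Eq.~(\ref{df}) with $\alpha_j=(F_j)_s$, where $F_j$ is the characteristic function of the cell. For $s=0$ and a cell $\{q\in\Delta\}$, this is the projector onto $\Delta$.

A Gaussian integration gives
\[
\la z_1|\Delta_s(z)|z_2\ra=\frac{2\la z_1|z_2\ra}{1+s}\exp\Big\{-\frac{2(\bar z_1-\bar z)(z_2-z)}{1+s}\Big\}.
\]
Integrating the modulus over $z$, we find for $|F|\le1$ that
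\be\label{ker}
|\la z_1|F_s|z_2\ra|\le\exp\Big\{-\frac{s|z_1-z_2|^2}{2(1+s)}\Big\}.
\ee
For $s>0$, Schur's test then gives $\|F_s\|\le2(1+s)/s$.

\subsection{The Decoherence Functional and the CTP Generating Functional}

For the Hamiltonian $\frac12p^2+\frac12\omega^2q^2+\lambda q^4/4!$ we pass to oscillator units, in which
\be
H_g=\tfrac12(p^2+q^2)+gq^4,\qquad g=\frac{\lambda}{4!\,\omega^3},\qquad U_g(t)=e^{-itH_g}.
\ee
Let $0\le t_1<\dots<t_n=T$, and let the initial state be a unit vector $\psi$ in the Schwartz space $\Sw$. Primes always refer to the second history. Then
\be
d_g(\alpha,\alpha')=\la\Psi',\Psi\ra,\qquad
\Psi=\alpha_nU_g(t_n-t_{n-1})\cdots\alpha_1U_g(t_1)\psi.
\ee
Taking Weyl operators $\alpha_j=D(\zeta_j)$ gives the discrete-time CTP generating functional \cite{Ana}. We shall often use Duhamel's formula, valid on $\Sw$, and the bound it implies:
\begin{gather}
U_g(t)=U_0(t)-ig\int_0^td\tau\,U_g(t-\tau)\,q^4\,U_0(\tau),\label{duh}\\
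\|(U_g(t)-U_0(t))u\|\le Cg|t|\,\|H_0^2u\|.\label{duh2}
\end{gather}
Throughout, $C$ and $c$ denote positive constants independent of $g$.

At the formal level, the Fourier transform from the CTP functional to the fine-grained distribution turns each source derivative into multiplication by a path. The interaction then contributes just the factor $\exp\{-ig\int(q^4-q'^4)dt\}$, as in \cite{Har93}. We do not recover the additional second-order terms in the exponent in \cite{Bur07}, and we make no use of either formal expression.

\section{Phase Space Histories of the AHO}\label{phase}

In this section we fix $s>0$ and take $\alpha_j=(F_j)_s$ with arbitrary measurable $|F_j|\le1$, and likewise for $\alpha'$. We assume that $\|\psi\|_\sigma:=\|e^{\sigma N}\psi\|$ is finite for some $\sigma>0$, as it is for coherent, squeezed and number states. Define
\be\label{coef}
\Psi^{(k)}=(-i)^kU_0(T)\!\!\int\limits_{0<\tau_1<\dots<\tau_k<T}\!\!\!d^k\tau\;
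\mathcal T\Big[\prod_{i=1}^kq(\tau_i)^4\prod_{j=1}^n\alpha_j(t_j)\Big]\psi,
\ee
where $\mathcal T$ is time ordering and the operators evolve with $H_0$. Put $d_{kl}=\la\Psi'^{(l)},\Psi^{(k)}\ra$. The section has three results, which extend the type of statement proved in \cite{AM} to histories.

\medskip\noindent
(i) \emph{For all $g\ge0$ and all $M\ge0$,}
\be\label{gev}
\Big|d_g(\alpha,\alpha')-\sum_{k+l<M}d_{kl}\,g^{k+l}\Big|\le C^{M+1}M!\,g^M,
\ee
\emph{where $C$ depends on $n,s,T,\psi$ but not on the cells.} Optimal truncation therefore leaves an error $O(e^{-c/g})$.

\medskip\noindent
(ii) \emph{The series $\mathcal B(b,b')=\sum d_{kl}(-ib)^k(ib')^l/(k!\,l!)$ converges near the origin and continues analytically to $b,b'\ge0$. For every $g>0$,}
\be\label{borel}
d_g(\alpha,\alpha')=\lim_{h\to g,\ \mathrm{Im}\,h<0}\ \frac1{|h|^2}\int_0^\infty\!\!\int_0^\infty db\,db'\,e^{ib/h-ib'/\bar h}\,\mathcal B(b,b').
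\ee

\noindent
(iii) \emph{Both statements hold for the CTP generating functional, with $C$ depending only on $T$, $\psi$ and a bound for $\sum_j(|\zeta_j|+|\zeta'_j|)$.}

\subsection{The expansion to all orders}

We allow $\mathrm{Im}\,g<0$ as well as $g\ge0$. For $g\notin(-\infty,0]$, the $H_g$ form a holomorphic family of closed operators on the fixed domain $\mathrm{Dom}(p^2)\cap\mathrm{Dom}(q^4)$, with $H_g^\dagger=H_{\bar g}$ \cite{Sim}. When $\mathrm{Im}\,g\le0$, both $iH_g$ and its adjoint are accretive, so $\|U_g(t)\|\le1$ for $t\ge0$.

We need two properties of the norms $\|\cdot\|_\sigma$. Since $q^4$ changes $N$ by at most four and has matrix elements $O((N+1)^2)$,
\be\label{vert}
\|q^4u\|_{\sigma-\delta}\le C\delta^{-2}\|u\|_\sigma,\qquad0<\delta\le\sigma\le1.
\ee
Next, $|\la z|u\ra|\le\exp\{-\frac12(1-e^{-2\sigma})|z|^2\}\|u\|_\sigma$. Convolving with Eq.~(\ref{ker}) gives $|\la z|F_su\ra|\le Ce^{-\kappa|z|^2}\|u\|_\sigma$ for some $\kappa\in(0,1)$. The identity
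\[
\int\frac{d^2z}\pi e^{\kappa|z|^2}|\la z|v\ra|^2=\la v,(1-\kappa)^{-N-1}v\ra
\]
now shows that $\|F_su\|_{\tilde\sigma}\le C\|u\|_\sigma$, with $\tilde\sigma>0$ and $C$ depending only on $s$ and $\sigma$. We can thus choose $\sigma_1,\ldots,\sigma_{n+1}\in(0,1]$ such that $\|\psi\|_{\sigma_1}<\infty$ and $\|\alpha_ju\|_{\sigma_{j+1}}\le C\|u\|_{\sigma_j/2}$.

Apply Eq.~(\ref{duh}) to $\Psi$ repeatedly, each time expanding the evolution that follows the latest factor $q^4$. After $M$ steps we have the terms (\ref{coef}) with $k<M$ and a remainder. The remainder has the form of $g^M\Psi^{(M)}$, except that the evolution after $\tau_M$ is the exact one. That part of the product has bounded norm.

Before $\tau_M$ the evolution is harmonic and preserves every $\|\cdot\|_\sigma$. To each factor $q^4$ between $t_{j-1}$ and $t_j$ (with $t_0=0$) we apply Eq.~(\ref{vert}) with $\delta=\sigma_j/2M$. The integrand is then at most $C^{M+1}M^{2M}$, and the domain has volume $T^M/M!$. Hence
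\be\label{vec}
\Big\|\Psi-\sum_{k<M}g^k\Psi^{(k)}\Big\|\le C^{M+1}M!\,|g|^M,\qquad\|\Psi^{(M)}\|\le C^{M+1}M!.
\ee
To obtain (i), expand $\Psi'$ to order $M$. In its $l$th term expand $\Psi$ to order $M-l$, and use $l!\,(M-l)!\le M!$.

\subsection{Borel summation}

The Nevanlinna--Sokal theorem \cite{Sok} concerns a function $f$, analytic in a disc $\mathrm{Re}(1/y)>1/R$, which satisfies $|f(y)-\sum_{k<M}f_ky^k|\le C^{M+1}M!\,|y|^M$ there for all $M$. It states that $B(b)=\sum f_kb^k/k!$ continues analytically to a neighbourhood of $[0,\infty)$, and that $f(y)=y^{-1}\int_0^\infty e^{-b/y}B(b)\,db$ in the disc, with absolute convergence. Its proof applies unchanged to vector-valued functions.

The operator $U_h(t)$ is the strong limit of the holomorphic contractions $(1+itH_h/k)^{-k}$. So $\Psi$ is holomorphic in the coupling $h$ for $\mathrm{Im}\,h<0$. By Eq.~(\ref{vec}), the theorem applies with $y=ih$ and every $R$. The inner product of the resulting integrals for $\Psi'$ and $\Psi$ is the expression under the limit in Eq.~(\ref{borel}). Finally, $U_h(t)\to U_g(t)$ strongly as $h\to g$, by the Trotter--Kato theorem. This proves (ii).

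\subsection{The phase space CTP generating functional}

Let $\alpha_j=D(\zeta_j)$. In the harmonic part of each integrand above, commute the Weyl operators to the left. Each $q(\tau_i)^4$ becomes $(q(\tau_i)+y_i)^4$ with $|y_i|\le\sqrt2\sum_j|\zeta_j|$, and this operator also satisfies Eq.~(\ref{vert}). All other factors are contractions. Taking $\delta=\sigma_1/M$ gives Eq.~(\ref{vec}) with no dependence on $n$, and (iii) follows.

The $\zeta_j$ are the integrals of the sources over the time steps. The bound (\ref{gev}) is therefore inherited by any continuous-time limit with integrable sources on $[0,T]$.

\section{Configuration Space Histories of the AHO}\label{conf}

In this section $\alpha_j=f_j(q)$ and $\alpha'_j=f'_j(q)$, where $f_j$ and $f'_j$ are characteristic functions of finite unions of intervals, bounded or not. The state $\psi\in\Sw$ is arbitrary. We write $t_{jk}=t_k-t_j$, and call the times \emph{non-resonant} if $t_{jk}\notin\pi\mathbb Z$ for all $j<k$.

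Let $[f](a)=f(a+0)-f(a-0)$ be the jump of $f$ at $a$. For $y\ne0$, let $f^\infty(y)=f(\pm\infty)$ according to the sign of $y$, and put $h_k=(f_kf'_k)^\infty$. Let
\[
\psi_j=U_0(t_{j-1,j})f_{j-1}\cdots f_1U_0(t_1)\psi
\]
be the wave function of the SHO just before the $j$th projection. For non-resonant times we shall see that it is smooth. Lastly, let $x(t,\xi)$ solve
\be
\ddot x+x+4x^3=0,\qquad x(0)=0,\quad\dot x(0)=\xi.
\ee
The results of this section, valid as $g\downarrow0$ for every $\ep>0$, are these.

\medskip\noindent
(i) \emph{For non-resonant times,}
\be\label{main}
d_g(\alpha,\alpha')=d_0(\alpha,\alpha')+\sqrt g\,\sum_{j=1}^{n-2}J_jI_j+O(g^{1-\ep}),
\ee
\emph{where}
\begin{align}
J_j&=\sum_a[f_j](a)\,[f'_j](a)\,\psi_j(a)\,\overline{\psi'_j(a)},\\
I_j&=\frac1{2\pi}\int_{-\infty}^\infty\frac{d\xi}{\xi^2}\Big\{\prod_{k>j}h_k\big(x(t_{jk},\xi)\big)-\prod_{k>j}h_k(\xi\sin t_{jk})\Big\}.\label{Ij}
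\end{align}

\noindent
(ii) \emph{For the probability that $q>0$ at three non-resonant times, the coefficient of $\sqrt g$ is non-zero whenever $\psi_1(0)\ne0$.}

\medskip\noindent
(iii) \emph{For arbitrary times, $d_g-d_0=O(g^{1/4-\ep})$. There are two-time histories for which $d_g-d_0$ is asymptotic to a non-zero multiple of $g^{1/4}$.}

\medskip
The ground state of $H_g$ lies within $O(g)$ of $|0\ra$ in norm, so these results also cover the interacting vacuum.

Equation (\ref{main}) has a simple interpretation. An edge at $a$ emits a diffracted wave with momentum distribution $|\psi_j(a)|^2dp/(2\pi p^2)$. The part with $|p|\gtrsim g^{-1/2}$ has weight of order $\sqrt g$ and is fully anharmonic, however small $g$ may be. Later projections record only the side of the well on which this part is found.

\subsection{Wave packet estimates}

Put $\la p\ra=1+|p|$, and let $\hat u$ be the unitary Fourier transform of $u$. An error is $O(g^\infty)$ if it is $O(g^M)$ for every $M$. The symbol $|v|_\Sw$ stands for a continuous seminorm on $\Sw$, which may change from line to line but never depends on $g$ or on the momentum $P$ below.

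The classical orbit of $H_g$ starting from $(0,P)$ is $X(t,P)=g^{-1/2}x(t,\sqrt gP)$. A \emph{string vector} $Y$ is any vector obtained from $\psi$ by a fixed finite product of projectors $f(q)$ of the above kind and operators $U_g(\tau)$, with $\tau$ of either sign. The following estimates are proved in the Appendix. In them, $0<g\le1$ and $L\ge1$ is fixed.

\begin{itemize}
\item[(A)] For $\tau>0$, $\tau\notin\pi\mathbb Z$, the zeros of $x(\tau,\cdot)$ are simple. They form a set $\Zs_\tau=\{0,\pm\xi_1,\pm\xi_2,\ldots\}$ with $\xi_k\ge ck^2$, and
\[|x(\tau,\xi)|\ge c\min\{1,\dist(\xi,\Zs_\tau)\}.\]

\item[(B)] For bounded $t$, $|P|\le L/g$, $v\in\Sw$ and any $M$,
\[U_g(t)\,e^{iPq}v=e^{i\dot Xq}\,\tilde v(q-X)+O(g^M|v|_\Sw),\]
with $\|q^k\tilde v\|\le|v|_\Sw$ for each $k$. If $|X|\le g^{-1/2}$, then also $\|q^kp^l\tilde v\|\le|v|_\Sw$. For $U_0$ the formula holds for all $P$, with $X=P\sin t$ and no error.

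\item[(C)] For $0\le\rho<1/4$, $\|H_0^\rho Y\|\le C$, also at $g=0$. Consequently, if $\hat u$ is supported in $|p|\ge1/2g$ and $|\hat u|\le1/|p|$, then $\la u,Y\ra=O(g^{1-\ep})$.

\item[(D)] For $|P|\le L/g$ and any $\ep>0$, $|\la e^{iPq}v,Y\ra|\le g^{-\ep}\la P\ra^{-1}|v|_\Sw$.
\end{itemize}

To apply these, fix a smooth $\eta\ge0$ supported in $(-1,1)$ whose integer translates sum to one. Any $u$ is then a sum of packets,
\be\label{pack}
u=\sum_{P\in\mathbb Z}e^{iPq}v_P,\qquad\hat v_P(p)=\eta(p)\,\hat u(p+P).
\ee
Each seminorm of $v_P$ is bounded in terms of finitely many derivatives of $\hat u$ on $[P-1,P+1]$.

\subsection{The diffracted waves of the SHO}

Until Section \ref{res} the times are non-resonant. Call $w$ \emph{piecewise Schwartz} if it is a finite sum of products of step functions and Schwartz functions. Integration by parts gives, for such $w$,
\be\label{tail}
\hat w(p)=\frac1{\sqrt{2\pi}\,ip}\sum_a[w](a)e^{-iap}+O(p^{-2}),\qquad|\partial^k\hat w|\le C_k\la p\ra^{-1}.
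\ee
Choose a smooth real $\tilde f_k$ equal to $f_k$ outside a bounded interval. For $j<k$ define
\be\label{Edef}
\begin{gathered}
\mu^0_{jk}(p)=\tilde f_k(p\sin t_{jk}),\qquad m^0_{jk}=\prod_{j<l\le k}\mu^0_{jl},\qquad m^0_{jj}=1,\\
E^0_{jk}=f_kU_0(t_{jk})-U_0(t_{jk})\,\mu^0_{jk}(p).
\end{gathered}
\ee
Suppose that $q^iw\in L^2$ for all $i$. Mehler's formula for the kernel of $U_0$ shows that $U_0(t_{jk})w$ is smooth. We claim that
\be\label{claim}
E^0_{jk}w-(f_k-\tilde f_k)U_0(t_{jk})w\in\Sw.
\ee
Indeed, with $\mu=\mu^0_{jk}$ and $2b=\cot t_{jk}$,
\[
U_0(-t_{jk})\tilde f_k(q)U_0(t_{jk})-\mu(p)=e^{-ibq^2}\mu(p)e^{ibq^2}-\mu(p).
\]
If $\check\mu(x-y)$ is the kernel of $\mu(p)$, this operator has kernel
\[
(x-y)\check\mu(x-y)\cdot\frac{e^{ib(y^2-x^2)}-1}{x-y}.
\]
The first factor is a Schwartz function of $x-y$, because $\partial\mu$ is smooth with compact support. The second is smooth, with polynomially bounded derivatives. The operator therefore maps $w$ into $\Sw$, which proves the claim.

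Now define the diffracted waves recursively by
\be\label{wdef}
w_1=f_1\psi_1,\qquad w_k=\sum_{j<k}E^0_{jk}\,m^0_{j,k-1}w_j.
\ee
By induction, Eqs.~(\ref{tail})--(\ref{claim}) show that $\psi_k$ is smooth, that $w_k$ is piecewise Schwartz, and that
\be\label{free}
f_k\psi_k=\sum_{j\le k}U_0(t_{jk})\,m^0_{jk}w_j,\qquad[w_k](a)=[f_k](a)\,\psi_k(a).
\ee

\subsection{The diffracted waves of the AHO}

Fix $0<\ep<1/4$, put $r=g^{-\ep}$, and take $g$ small. Let $\Zs$ be the union of the sets $\Zs_{t_{jk}}$, with $0$ removed. Since $x(t,\xi)=\xi\sin t+O(\xi^3)$, there is $\xi_*>0$ such that $x(t_{jk},\xi)$ and $\xi\sin t_{jk}$ have the same sign for $0<|\xi|\le2\xi_*$ and all $j<k$. Set
\be
\mu^g_{jk}(p)=\begin{cases}\mu^0_{jk}(p),&|p|\le\xi_*g^{-1/2},\\ f_k^\infty\big(X(t_{jk},p)\big),&\text{otherwise.}\end{cases}
\ee
The two expressions agree for $r\le|p|\le2\xi_*g^{-1/2}$. Define $m^g_{jk}$ and $E^g_{jk}$ as in Eq.~(\ref{Edef}), using $\mu^g$ and $U_g$.

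We must set aside the momenta whose orbits are near the origin at a later projection. Let $\gamma(p)\in[0,1]$ be smooth, with derivatives bounded uniformly in $g$, and such that
\begin{align*}
\gamma(p)&=0\quad\text{if }\dist(p,g^{-1/2}\Zs)\le r\ \text{ or }\ |p|\ge2/g,\\
\gamma(p)&=1\quad\text{if }\dist(p,g^{-1/2}\Zs)\ge2r\ \text{ and }\ |p|\le1/g.
\end{align*}
Then $\gamma m^g_{jk}$ is smooth with uniformly bounded derivatives.

Fix $l\ge j$ and $k>j$, and put $u^g=\gamma m^g_{jl}w_j$ and $u^0=m^0_{jl}w_j$. Let $\chi$ be smooth, equal to one on $[-1,1]$ and supported in $[-2,2]$. The two vectors have a common low-momentum part,
\be\label{low}
u_<=\chi(p/r)u^g=\chi(p/r)u^0,\qquad\|H_0^iu_<\|\le C_ir^{2i}.
\ee
By Eq.~(\ref{duh2}), $(U_g-U_0)u_<=O(gr^4)$.

The rest, $u^g-u_<$, is a sum of $O(1/g)$ packets (\ref{pack}) with $v_P$ bounded in $\Sw$. For each of them, (A) gives $|X(t_{jk},P)|\ge3cr$ for a suitable $c$, and $X(t_{jk},\cdot)$ has constant sign on $[P-1,P+1]$. By (B), the evolved packet is $O(g^\infty)$ outside $|q-X|\le|X|/2$. Inside this interval, $f_k$ equals the constant $f_k^\infty(X)$. Summing over the packets,
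\be\label{high}
E^g_{jk}(u^g-u_<)=O(g^\infty),\qquad1_{|q|\le cr}\,U_g(t_{jk})(u^g-u_<)=O(g^\infty).
\ee
The same holds for $E^0_{jk}$, $U_0$ and $u^0-u_<$. In that case there are infinitely many packets, but their errors decrease faster than any power of $|P|\ge r-1$. Combining the low and high parts, we have
\be\label{step}
E^g_{jk}u^g=E^0_{jk}u^0+O(gr^4).
\ee

We can now construct $\Psi$. Let
\be
\Phi_k=\sum_{j\le k}U_g(t_{jk})\,\gamma\,m^g_{jk}w_j.
\ee
Equations (\ref{wdef}) and (\ref{step}) give, for $k\ge2$,
\[
f_kU_g(t_{k-1,k})\Phi_{k-1}=\Phi_k+(1-\gamma)w_k+O(gr^4),
\]
while $f_1U_g(t_1)\psi=\Phi_1+(1-\gamma)w_1+O(g)$. Iterating,
\be\label{para}
\Psi=\Phi_n+R+O(gr^4),\qquad R=\sum_jV_j(1-\gamma)w_j,
\ee
where $V_j=f_nU_g(t_{n-1,n})\cdots f_{j+1}U_g(t_{j,j+1})$ and $V_n=1$.

\subsection{The square-root term}

We first show that $R$ can be dropped. By (A), $\sum_{\xi\in\Zs}\xi^{-2}<\infty$. So Eq.~(\ref{tail}) gives
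\[
\|R\|^2\le C\int_{\gamma\ne1}p^{-2}dp=O(gr).
\]
Next, $\la\Psi',R\ra=\sum_j\la V_j^\dagger\Psi',(1-\gamma)w_j\ra$, and each $V_j^\dagger\Psi'$ is a string vector. Decompose $(1-\gamma)w_j$ into packets. Those with $|P|\le1/g-1$ vanish unless $P$ is within $2r+1$ of $g^{-1/2}\Zs$, and they have $|v_P|_\Sw=O(1/|P|)$. By (D), they contribute at most $Cr\sum P^{-2}=O(gr^2)$. By (C), the sum of the other packets contributes $O(gr)$. The same bounds hold with the histories exchanged. Since
\[
\la\Psi'-R',\Psi-R\ra=d_g-\la\Psi',R\ra-\la R',\Psi\ra+\la R',R\ra,
\]
we conclude that
\be
d_g=\la\Phi'_n,\Phi_n\ra+O(gr^4).
\ee

We compare this double sum, term by term, with the one for $d_0$ given by Eq.~(\ref{free}). Consider first waves emitted at different times, say $j<k$. Their contribution is $\la y^g,U_g(t_{jk})u^g\ra$, where $u^g=\gamma m^g_{jn}w_j$ and $y^g=\gamma m'^{\,g}_{kn}w'_k$. Its counterpart in $d_0$ is $\la y^0,U_0(t_{jk})u^0\ra$, with $y^0=m'^{\,0}_{kn}w'_k$.

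By Eq.~(\ref{tail}), all position moments of $y^g$ and $y^0$ are uniformly bounded, so both vectors are $O(g^\infty)$ outside $|q|\le cr$. Equation (\ref{high}) therefore lets us replace $u^g$ and $u^0$ by $u_<$. We then replace $U_g$ by $U_0$ at a cost $O(gr^4)$. Finally, $y^g-y^0$ has momenta $|p|\ge\xi_*g^{-1/2}$, where $U_0u_<$ is $O(g^\infty)$ by Eq.~(\ref{low}). The two contributions thus agree up to $O(gr^4)$.

For waves emitted at the same time, the evolution operators cancel. Replacing $\gamma$ by one costs $O(gr)$, and we are left with
\be
d_g-d_0=\sum_j\int dp\;G_j(\sqrt g\,p)\,\overline{\hat w'_j(p)}\,\hat w_j(p)+O(gr^4),
\ee
where $G_j(\xi)$ is the expression in braces in Eq.~(\ref{Ij}). It vanishes for $|\xi|\le2\xi_*$. When we insert Eq.~(\ref{tail}), the subleading terms therefore give $O(g)$. A pair of edges $a,a'$ gives
\[
\frac{\sqrt g}{2\pi}\,[w_j](a)\,\overline{[w'_j](a')}\int\frac{d\xi}{\xi^2}\,G_j(\xi)\,e^{i(a'-a)\xi/\sqrt g}.
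\]
The function $G_j/\xi^2$ has bounded variation, since $G_j$ is bounded and constant between the points of $\Zs$. For $a\ne a'$, one integration by parts shows that the term is $O(g)$. By Eq.~(\ref{free}), the terms with $a=a'$ sum to $\sqrt g\,J_jI_j$.

Lastly, $G_n=0$. Also $G_{n-1}$ is odd, because $x(t,\xi)$ is odd in $\xi$ and $h_n(y)+h_n(-y)$ is constant. Hence $I_n=I_{n-1}=0$. Since $gr^4=g^{1-4\ep}$ with $\ep$ arbitrary, (i) is proved.

For (ii), take $n=3$ and $f_j=f'_j=\theta(q)$. The coefficient of $\sqrt g$ is
\be
\frac{|\psi_1(0)|^2}{2\pi}\int_0^\infty\frac{d\xi}{\xi^2}\Big\{\theta\big(x(t_{12},\xi)\,x(t_{13},\xi)\big)-\theta(\sin t_{12}\sin t_{13})\Big\}.
\ee
The integrand has a single sign. As the zeros are simple, the integral can vanish only if $x(t_{12},\cdot)$ and $x(t_{13},\cdot)$ have the same zeros. Equation (\ref{count}) of the Appendix excludes this, which proves (ii).

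For example, take the vacuum and equal time steps $\tau<\pi/2$, and let $\xi_1<\xi_2<\cdots$ be the positive zeros of $x(2\tau,\cdot)$. Those of $x(\tau,\cdot)$ are $\xi_2,\xi_4,\ldots$, so
\be
d_g(\alpha,\alpha)=d_0(\alpha,\alpha)-\frac{\sqrt g}{2\pi^{3/2}}\Big(\frac1{\xi_1}-\frac1{\xi_3}+\frac1{\xi_5}-\cdots\Big)+O(g^{1-\ep}).
\ee

\subsection{Resonant times}\label{res}

We now prove (iii). Let $\Pi_i$, $i\in\mathbb Z$, be the spectral projector of $\sqrt g\,H_0$ on $[2^{i-1},2^i)$. Equation (\ref{duh2}) and its adjoint give
\be\label{block}
\|\Pi_k(U_g(\tau)-U_0(\tau))\Pi_i\|\le C\min\{1,4^i,4^k\}.
\ee
Replace the factors $U_g$ in $d_g$ by $U_0$ one at a time. This writes $d_g-d_0$ as a finite sum of terms $\la Y_0,(U_g-U_0)Y\ra$, where $Y$ is a string vector and $Y_0$ is a string vector of the SHO. By (C), $\|\Pi_iY\|\le Cg^{\rho/2}2^{-\rho i}$ for $0<\rho<1/4$, and likewise for $Y_0$. Hence
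\be\label{sum}
|d_g-d_0|\le Cg^\rho\sum_{i\le k}\min\{1,4^i\}\,2^{-\rho(i+k)}=O(g^\rho).
\ee

To attain the exponent $1/4$, take $\psi=|0\ra$, $t_1=0$ and $t_2=2\pi$. Label histories by the signs $(\sigma_1,\sigma_2)$ of $q$ at the two times. Put $v=\mathrm{sgn}(q)|0\ra$ and $U_I=U_0(-2\pi)U_g(2\pi)=-U_g(2\pi)$. Parity and $U_I|0\ra=|0\ra+O(g)$ give
\be
d_g\big((\sigma_1,\sigma_2),(\sigma_1',\sigma_2)\big)=\tfrac18\big[1+\sigma_1\sigma_1'+\sigma_2(\sigma_1\mathcal C+\sigma_1'\bar{\mathcal C})\big]+O(g),
\ee
where $\mathcal C=\la v,U_Iv\ra$. Only odd number states $\ell=2m+1$ occur in $v$. The Wronskian formula for partial overlaps (see \cite{MH}) gives
\be\label{vl}
|v_\ell|^2=\frac2{\pi\ell}\binom{2m}m4^{-m}\sim\Big(\frac2{\pi\ell}\Big)^{3/2}.
\ee

Let $W=\int_0^{2\pi}q(\tau)^4d\tau=3\pi(N^2+N+\frac12)$. We claim that
\be\label{avg}
\la v,(U_I-e^{-igW})v\ra=o(g^{1/4}).
\ee
Both $U_I-1$ and $e^{-igW}-1$ obey the bound (\ref{block}). By Eq.~(\ref{vl}), $\|\Pi_iv\|\le Cg^{1/8}2^{-i/4}$. The blocks of the left side of Eq.~(\ref{avg}) are thus dominated by the terms of Eq.~(\ref{sum}) with $\rho=1/4$. It suffices to show that $\|(U_I-e^{-igW})\Pi_i\|\to0$ for each fixed $i$.

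Expand both operators to order $M$ in $g$. On the range of $\Pi_i$, each remainder is at most $[Cg(2^ig^{-1/2}+4M)^2]^M/M!$, which tends to $(C4^i)^M/M!$. The terms of order $l$ differ only in the ordering of the factors $q(\tau)$. Their difference is $g^l$ times a polynomial in $q$ and $p$ of degree at most $4l-2$, so it is $O(\sqrt g)$ on this range. Letting $g\to0$ and then $M\to\infty$ proves the claim.

The remaining sum over odd $\ell$ is a Riemann sum in $y=\sqrt g\,\ell$, dominated by $C\min\{y^{1/2},y^{-3/2}\}$. We obtain
\begin{align}
1-\mathcal C&\sim\frac{g^{1/4}}2\Big(\frac2\pi\Big)^{3/2}\int_0^\infty\frac{1-e^{-3\pi iy^2}}{y^{3/2}}\,dy=K\,e^{i\pi/8}g^{1/4},\\
K&=(2/\pi)^{3/2}(3\pi)^{1/4}\,\Gamma(3/4).\nonumber
\end{align}
In particular,
\be
\begin{aligned}
d_g\big((+,-),(+,-)\big)&\sim\tfrac14K\cos(\pi/8)\,g^{1/4},\\
d_g\big((+,+),(-,+)\big)&\sim-\tfrac i4K\sin(\pi/8)\,g^{1/4}.
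\end{aligned}
\ee
Both quantities vanish for the SHO, for which this set of histories is exactly decoherent. This completes (iii).

\section{Conclusion}\label{concl}

Our aim has been to find out when the decoherence functional of the AHO can be computed perturbatively, and to compute it when it cannot.

For phase space cells in any ordering with $s>0$, the expansion holds to all orders, uniformly in the cells. Its double series of coefficients determines the exact functional at every coupling. At $s=0$ this fails even for half-planes. This gives a dynamical reason for preferring the Q representation to the Wigner representation, in addition to the Markov property stressed in \cite{Ana,Bur07}.

For position histories, no expansion in integer powers of the coupling can be valid in general. At non-resonant times the leading term is given by Eq.~(\ref{main}). It needs at least three times, and so cannot be seen in two-time correlators. At resonant times we have found the optimal exponent, $1/4$, but the coefficient only in an example. The general resonant coefficient remains open, as do sharp conditions imposed continuously in time and the infinite-time limit.

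\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{The classical orbits: estimate (A)}

By symmetry we may take $t,\xi>0$. The amplitude $A$ is given by $\xi^2=A^2+2A^4$. Writing $x=A\sin\varphi$, energy conservation gives
\be
t=\int_0^\varphi\frac{d\phi}{\nu(\phi)},\qquad\nu(\phi)=\sqrt{1+2A^2(1+\sin^2\phi)}.
\ee
Let $\asymp$ denote equality up to absolute positive constant factors. Then $\nu\asymp1+A$, $d\xi/dA\asymp1+A$ and $\partial_A\log\nu\asymp A/(1+A)^2$. Differentiating at fixed $t$ gives $\partial_A\varphi=\nu(\varphi)\int_0^t\partial_A\log\nu\,d\tau$, so
\be\label{twist}
A\,\partial_\xi\varphi\asymp\frac{tA^2}{(1+A)^2}.
\ee
Thus $\varphi$ increases from $t$ to infinity as $\xi$ increases, and the zeros $\varphi\in\pi\mathbb Z$ are simple. Since $\varphi\asymp t(1+A)$ and $\xi\asymp A(1+A)$, we have $\xi_k\ge ck^2$. The number of zeros in $(0,\xi]$ is
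\be\label{count}
\lfloor t/\Theta(\xi)\rfloor-\lfloor t/\pi\rfloor,\qquad\Theta(\xi)=\int_0^\pi\frac{d\phi}{\nu(\phi)},
\ee
and $\Theta(\xi)\to0$ as $\xi\to\infty$.

Near $\xi=0$, the lower bound in (A) follows from $x=\xi\sin t+O(\xi^3)$. Elsewhere it follows from $|x|\ge\frac2\pi A\dist(\varphi,\pi\mathbb Z)$ and $\partial_\xi\varphi\ge c/A$.

We also need the Jacobian $S(t)$ of the flow at $(0,\xi)$. Its first row is
\[
S_{11}=\dot x/\xi,\qquad S_{12}=\partial_\xi x=\frac{dA}{d\xi}\sin\varphi+A\,\partial_\xi\varphi\cos\varphi.
\]
The first formula holds because $\dot x/\xi$ solves the linearised equation with initial data $(1,0)$. By energy conservation and Eq.~(\ref{twist}), this row is bounded uniformly in $\xi$ for bounded $t$.

If $|x(t)|\le1$, all of $S(t)$ is bounded. For $\xi\le3$ this follows by compactness. For $\xi>3$ we have $|S_{21}|=|\ddot x|/\xi\le5/3$ and $S_{11}^2\ge2/3$, and $\det S=1$ then bounds $S_{22}$.

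\subsection*{The propagation of packets: estimate (B)}

We use the standard expansion about a classical orbit \cite{Hep}, keeping track of uniformity in $P$. Write $U_g(t)e^{iPq}v=e^{i\beta(t)}e^{i\dot Xq}u(t,q-X)$. For a suitable real phase $\beta$,
\[
i\dot u=\big[\tfrac12p^2+\tfrac12(1+12gX^2)q^2+4gXq^3+gq^4\big]u.
\]
The propagator $\mathcal M(t)$ of the quadratic part is unitary and preserves $\Sw$. It transforms $(q,p)$ by the matrix $S(t)$ above, with $\xi=\sqrt gP$. So $\mathcal M^\dagger u$ evolves with the Hamiltonian $4gXy^3+gy^4$, where $y=S_{11}q+S_{12}p$.

Energy conservation gives $2gX^4\le L^2/g^2$, whence $g|X|\le Cg^{1/4}$. This Hamiltonian is therefore a polynomial in $q$ and $p$ with coefficients $O(g^{1/4})$. Let $v_M(t)$ be the sum of the first $4M$ terms of its Dyson series applied to $v$. Every seminorm of $v_M$ is at most $|v|_\Sw$, and $v_M$ solves the equation up to $O(g^M|v|_\Sw)$ in $L^2$. By unitarity of $U_g$, the error in the solution is of the same order.

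We take $\tilde v=e^{i\beta}\mathcal Mv_M$. Then
\[
\|q^kp^l\tilde v\|=\|y^k(S_{21}q+S_{22}p)^lv_M\|,
\]
and the bounds on $S$ give (B). For $U_0$ the cubic and quartic terms are absent and $S$ is a rotation.

\subsection*{The regularity of string vectors: estimate (C)}

This is a version, uniform in $g$, of the fact that characteristic functions of intervals are multipliers on Sobolev spaces of order below $1/2$ \cite{Str}. Let $\Lambda_i$, $i\ge0$, be the spectral projector of $H_g$ on $[2^{i-1},2^i)$. A unit vector $u$ in its range has $\|u\|_\infty^2\le\|u\|\,\|pu\|\le C2^{i/2}$.

For $k\ge i$, let $f_\delta$ be the average of $f$ over a moving interval of length $\delta=2^{-k/2}$. Then
\[
\|(f-f_\delta)u\|^2\le C\delta\,2^{i/2},\qquad\|H_g^{1/2}f_\delta u\|^2\le C(2^i+\delta^{-1}2^{i/2}).
\]
It follows that $\|\Lambda_kf\Lambda_i\|\le C2^{-|k-i|/4}$, and taking adjoints gives the same for $k<i$. By Schur's test, $H_g^\rho fH_g^{-\rho}$ is bounded uniformly in $g$ for $0\le\rho<1/4$.

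Since $U_g$ commutes with $H_g$, we get $\|H_g^\rho Y\|\le C$. Now $H_g\ge H_0\ge c\la p\ra^2$, and powers between $0$ and $1$ preserve operator inequalities. So $\|H_0^\rho Y\|$ and $\|\la p\ra^{2\rho}Y\|$ are bounded. The last assertion of (C) follows from $\|\la p\ra^{-2\rho}u\|\le Cg^{1/2+2\rho}$.

\subsection*{The overlap with a packet: estimate (D)}

We may take $g$ small, since otherwise $P$ is bounded. We use induction on the number of projectors in $Y$, for all $L$ and $\ep$ at once. With no projector, energy conservation bounds $\|pY\|$, and (D) follows by integrating by parts.

Otherwise $Y=U_g(\tau)fY_1$, and
\[
\la e^{iPq}v,Y\ra=\la fU_g(-\tau)e^{iPq}v,Y_1\ra.
\]
Let $X=X(-\tau,P)$, and let $0<\delta<1/2$ be chosen below. Errors $O(g|v|_\Sw)$ are acceptable, because $g\le C\la P\ra^{-1}$.

If $|X|>g^{-\delta}$, then (B) allows us to replace $f$ by the constant $f^\infty(X)$. This leaves the string vector $U_g(\tau)Y_1$, which has one projector fewer.

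If $|X|\le g^{-\delta}$, then (B) reduces the problem to $\la u,Y_1\ra$, where $u=f(q)e^{i\dot Xq}\tilde v(q-X)$ and all seminorms of $\tilde v$ are controlled. The function $q^kf(q)\tilde v(q-X)$ has $L^1$ norm and total variation at most $g^{-k\delta}|v|_\Sw$. Hence
\be
|\partial^k\hat u(p)|\le g^{-k\delta}\la p-\dot X\ra^{-1}|v|_\Sw.
\ee
Also $0\le P^2-\dot X^2=X^2+2gX^4\le3X^2$. This gives $|\dot X|\le L/g$ and $\la P\ra\le3g^{-\delta}\la\dot X\ra$.

Decompose $u$ into packets with integer momenta $P_1$. By (C), those with $|P_1|>3L/g$ together contribute $O(g^{1-\ep}|v|_\Sw)$. To the others we apply the induction hypothesis with $3L$ and $\ep$. Its seminorm involves some number $k$ of derivatives of $\hat u$, and $k$ does not depend on $\delta$. These packets contribute at most
\[
g^{-\ep-k\delta}|v|_\Sw\sum_{P_1}\frac1{\la P_1\ra\la P_1-\dot X\ra}\le g^{-\ep-(k+1)\delta}\log(2/g)\,\frac{|v|_\Sw}{\la P\ra}.
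\]
Choosing $(k+1)\delta<\ep$ gives (D) with $2\ep$ in place of $\ep$. Since $\ep$ is arbitrary, the induction is complete.

\end{document}
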